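\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\vvert}{|\!|\!|}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\def\P{{\mathcal P}}
\def\d{{\rm d}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\parindent = 0cm
\parskip = 3pt

\title[Linear recurrence and the Brjuno condition]
{The eigenvalues of linearly recurrent Cantor systems and the Brjuno condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension groups, the groups of continuous eigenvalues and the groups of measurable eigenvalues that can occur together for a linearly recurrent Cantor system. The only arithmetic obstruction is a small divisor condition. In particular, let $\alpha$ be irrational, with convergents $p_k/q_k$. Then $\exp(2i\pi\alpha)$ is a continuous eigenvalue of some linearly recurrent system if and only if $\sum q_k^{-1}\log q_{k+1}<\infty$, and a measurable eigenvalue of some such system if and only if $\sum q_k^{-2}\log q_{k+1}<\infty$. We also characterize the strong orbit equivalence classes that contain a linearly recurrent system.
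\end{abstract}

\maketitle

\section{Introduction}

A uniquely ergodic minimal Cantor system $(X,T)$ has two natural rotation factors. The maximal equicontinuous factor is built from the continuous eigenfunctions, and the Kronecker factor from the measurable ones. They are determined by the groups
\begin{align*}
E(X,T)&=\{\alpha\in\RR;\ \exp(2i\pi\alpha)\text{ is a continuous eigenvalue}\},\\
F(X,T)&=\{\alpha\in\RR;\ \exp(2i\pi\alpha)\text{ is a measurable eigenvalue}\}.
\end{align*}
A third invariant, the dimension group $K^0(X,T)$, classifies the system up to strong orbit equivalence \cite{GPS}. It comes with a unit $u_X$, the class of the constant function $1$, and with a homomorphism $\tau_X:K^0(X,T)\to\RR$ given by integration.

{\it Linearly recurrent systems} are those described by a sequence of Kakutani--Rokhlin partitions in which the heights of the towers grow by a bounded factor at each level. For them Bressaud, Durand and Maass \cite{BDM}, completing \cite{CDHM}, showed that $\alpha\in E(X,T)$ exactly when the distances to the integers of $\alpha$ times the heights are summable, and that $\alpha\in F(X,T)$ exactly when they are square summable. They also gave an example where the two groups differ.

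These criteria, like their extensions \cite{BDM2,DFM,BCE}, start from a system and test a number. They leave open the inverse problem: which numbers, and which groups, occur for {\it some} linearly recurrent system? The classical examples provide few numbers. For a primitive substitution $F(X,T)$ consists of algebraic numbers \cite{Ho}, and a Sturmian subshift is linearly recurrent only if its angle has bounded partial quotients \cite{Du}. The theorem below solves the inverse problem, and prescribes the dimension group at the same time.

The answer involves one arithmetic condition. Let $\vvert x\vvert$ be the distance from $x\in\RR$ to $\ZZ$. Consider groups $\ZZ\subseteq E\subseteq F\subseteq\RR$ with $F$ of finite rank. Choose $\alpha_1,\dots,\alpha_d$ such that $1,\alpha_1,\dots,\alpha_{d'}$ is a maximal rationally independent family in $E$ and $1,\alpha_1,\dots,\alpha_d$ is one in $F$. For $Q\ge1$ put
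\begin{equation}\label{omega}
\omega(Q)=\min\vvert p_1\alpha_1+\dots+p_d\alpha_d\vvert ,
\end{equation}
where the minimum is over the nonzero $p\in\ZZ^d$ with $|p_i|\le Q$ for $i\le d'$ and $|p_i|\le\sqrt Q$ for $i>d'$. We call $(E,F)$ a {\it Brjuno pair} if $d=0$ or if
\begin{equation}\label{brjuno}
\sum_{j\ge0}2^{-j}\log\frac1{\omega(2^j)}<\infty .
\end{equation}
The function attached to another choice of the $\alpha_i$ is at least $K^{-1}\omega(KQ)$ for some constant $K$, so the choice does not matter.

\begin{theo}\label{main}
Let $G$ be an abelian group, $u\in G$, and $\tau:G\to\RR$ a homomorphism with $\tau(u)=1$. Let $\ZZ\subseteq E\subseteq F\subseteq\RR$ be groups. There exists a linearly recurrent Cantor system $(X,T)$ with
$$
(K^0(X,T),u_X,\tau_X)\simeq(G,u,\tau),\qquad E(X,T)=E,\qquad F(X,T)=F
$$
if and only if the following conditions hold.
\begin{enumerate}
\item\label{c1} $G$ is torsion free of finite rank, and $\tau(G)$ is dense in $\RR$.
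\item\label{c2} $F/E$ is torsion free, and $\tau$ maps bijectively onto $F$ some subgroup $\tilde F$ of $G$ such that $u\in\tilde F$ and $G/\tilde F$ is torsion free.
\item\label{c3} $(E,F)$ is a Brjuno pair.
\end{enumerate}
\end{theo}

If $G$ is left free, we get the list of all pairs formed by the maximal equicontinuous factor and the Kronecker factor of a linearly recurrent system.

\begin{coro}\label{groups}
Groups $\ZZ\subseteq E\subseteq F\subseteq\RR$ are equal to $E(X,T)$ and $F(X,T)$ for some linearly recurrent system if and only if $F$ has finite rank, $F/E$ is torsion free and $(E,F)$ is a Brjuno pair.
\end{coro}

For a single number the condition takes a familiar form.

\begin{coro}\label{numbers}
Let $\alpha$ be irrational and let $(q_k)$ be the denominators of its convergents.
\begin{enumerate}
\item $\exp(2i\pi\alpha)$ is a continuous eigenvalue of some linearly recurrent system if and only if
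$\displaystyle\sum_{k\ge1}\frac{\log q_{k+1}}{q_k}<\infty$.
\item $\exp(2i\pi\alpha)$ is a measurable eigenvalue of some linearly recurrent system if and only if
$\displaystyle\sum_{k\ge1}\frac{\log q_{k+1}}{q_k^2}<\infty$.
\end{enumerate}
\end{coro}

The first series defines the Brjuno numbers \cite{Br}, which are exactly the rotation numbers for which every holomorphic germ is linearizable \cite{Yo}. The version for translations of a torus is Proposition \ref{torus}. If the eigenvalues are left free instead, no arithmetic condition remains.

\begin{coro}\label{soe}
A minimal Cantor system is strongly orbit equivalent to a linearly recurrent system if and only if it is uniquely ergodic and its dimension group has finite rank. The linearly recurrent system can then be chosen so that all its measurable eigenvalues are roots of unity.
\end{coro}

Without linear recurrence, the measurable eigenvalues in a strong orbit equivalence class are nearly arbitrary, by a theorem of Ormes \cite{Or}. Algebraic restrictions like \eqref{c2} on the continuous eigenvalues were found in \cite{CDP,GHH}, where the realization problem inside a class is also studied. Representatives of linear complexity in the classes of finite topological rank are given in \cite{DDMP}. Rotations are realized by subshifts of low complexity in \cite{BST,CP}. To our knowledge, none of these works identifies the numbers or the classes that are compatible with linear recurrence.

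The necessity of the conditions follows quickly from the criteria of \cite{BDM} (Section \ref{necessary}). For the sufficiency (Section \ref{sufficient}) we first describe $G$ by a sequence of very large integer matrices, with entries of both signs, taken from the geometry of numbers. Each of them is then factored into bounded positive matrices by writing its rows digit by digit (Section \ref{dominant}). The number of factors is about the logarithm of the size of the matrix, and the distances to the integers keep the same order along the factorization. This is the origin of the series \eqref{brjuno}. Section \ref{examples} proves the corollaries, and shows that one cannot ask in addition for discrete spectrum.

\section{Definitions and background}

\subsection{Dynamical systems}

A {\it minimal Cantor system} $(X,T)$ is a homeomorphism of a Cantor space all of whose orbits are dense. An {\it eigenfunction} for $\lambda$ is a nonzero solution of $f\circ T=\lambda f$. The eigenvalue $\lambda$ is {\it continuous} if $f$ can be taken continuous, and {\it measurable} if $f$ can be taken in $L^2(\mu)$, where $\mu$ is the invariant probability measure. All the systems for which we use this last notion are uniquely ergodic.

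The {\it rank} of a torsion free abelian group $G$ is the dimension of $G\otimes\QQ$. For a vector $V$, we denote by $\Vert V\Vert$ the largest modulus of its entries and by $\vvert V\vvert$ their largest distance to $\ZZ$.

\subsection{Partitions and towers}\label{towers}

We follow the notation of \cite{BDM}. Consider partitions of $X$ into clopen sets
$$
\P(n)=\{T^{-j}B_l(n);\ 1\le l\le C(n),\ 0\le j<h_l(n)\},\qquad n\ge0,
$$
with $\P(0)=\{X\}$. The sets $T^{-j}B_l(n)$ with $l$ fixed are the {\it stages} of the $l$-th {\it tower}, and $B(n)=\bigcup_lB_l(n)$ is the {\it roof}. Let $H(n)$ be the column of the heights $h_l(n)$. Let $M(n)$ be the matrix whose entry $(l,k)$ counts the stages of the $l$-th tower of $\P(n)$ that lie in $B_k(n-1)$. We always require the following.

{\bf (KR1)} $B(n+1)\subseteq B(n)$. \quad {\bf (KR2)} $\P(n+1)$ refines $\P(n)$.

{\bf (KR3)} $\bigcap_nB(n)$ is one point. \quad {\bf (KR4)} The partitions generate the topology.

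{\bf (KR5)} All entries of $M(n)$ are positive. \quad {\bf (KR6)} $B(n)\subseteq B_1(n-1)$.

Then $H(1)=M(1)$ and $H(n)=M(n)H(n-1)$.

Conversely, let $(M(n);n\ge1)$ be matrices of compatible sizes with positive integer entries and at least two rows, $M(1)$ being a column. By \cite{HPS} they come from such partitions of a minimal Cantor system. It suffices to order the Bratteli diagram so that, at each level $n\ge2$, all maximal edges start from the first vertex and all minimal edges from the second.

\subsection{Linearly recurrent systems}

\begin{defi}[\cite{CDHM}]
A minimal Cantor system is {\it linearly recurrent} if it has partitions satisfying {\bf (KR1)}--{\bf (KR6)} and, for some constant $L\ge2$,

{\bf (LR)} $h_l(n)\le L\,h_k(n-1)$ for all $n\ge1$ and all $l,k$.
\end{defi}

Such a system is uniquely ergodic \cite{CDHM}. The numbers $C(n)$ and the entries of $M(n)$ are at most $L$, and $\Vert H(n)\Vert\le L^n$. We rely on the following result.

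\begin{theo}[{\cite[Theorem 1]{BDM}}]\label{bdm}
Let $(X,T)$ be linearly recurrent and $\alpha\in\RR$. Then $\alpha\in E(X,T)$ if and only if $\sum_n\vvert\alpha H(n)\vvert<\infty$, and $\alpha\in F(X,T)$ if and only if $\sum_n\vvert\alpha H(n)\vvert^2<\infty$.
\end{theo}

\subsection{Dimension groups}\label{dimgroups}

The group $K^0(X,T)$ is the quotient of $C(X,\ZZ)$ by the functions $f\circ T-f$. By \cite{HPS} it is the direct limit of the groups $\ZZ^{C(n)}$ under the matrices $M(n)$. An element $g$ is thus a sequence of vectors $g(n)\in\ZZ^{C(n)}$, defined for large $n$, with $g(n+1)=M(n+1)g(n)$. Two sequences that eventually agree are identified. The unit $u_X$ is the sequence $H(n)$. With $\mu(n)=(\mu(B_l(n)))_l$ we have
$$
\mu(n)=M(n+1)^T\mu(n+1),\qquad \langle\mu(n),H(n)\rangle=1,\qquad \tau_X(g)=\langle\mu(n),g(n)\rangle .
$$
For a uniquely ergodic system, a nonzero $g$ is positive if and only if $\tau_X(g)>0$. Two minimal Cantor systems are strongly orbit equivalent if and only if their ordered groups with unit are isomorphic, and the invariant probability measures correspond to the states of this group \cite{HPS,GPS}.

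\section{Linearly recurrent systems associated to dominant matrices}\label{dominant}

In this section we turn a sequence of large integer matrices, with entries of any sign, into a linearly recurrent system. Fix $r\ge1$ and put
$$
\rho=2r+1,\qquad b=10\rho(\rho+1)5^\rho,\qquad \eta=\log2/\log b .
$$
Rows and columns of the matrices $A$, $S$, $U_j$ below are numbered from $0$.

\begin{defi}
A square integer matrix $A$ of size $r+1$ is {\it dominant} if
$$
A_{00}\ge b^2,\qquad |A_{0j}|\le A_{00},\qquad |A_{ij}|\le A_{00}^\eta/4\quad\text{for } i\ge1 \text{ and all } j.
$$
An integer matrix $S$, whose numbers of rows and of columns are between $2$ and $\rho+1$, is a {\it step} if
$$
b\le S_{00}\le b^2,\qquad |S_{0j}|\le S_{00},\qquad |S_{ij}|\le2\quad\text{for } i\ge1 \text{ and all } j.
$$
\end{defi}

\subsection{Factorization of a dominant matrix}

Let $e_0,\dots,e_r$ be the rows of the identity matrix, and $A_0,\dots,A_r$ those of $A$.

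\begin{lemma}\label{digits}
Let $A$ be dominant and $m=\lfloor\log_bA_{00}\rfloor$. There are integer matrices $U_0=Id,U_1,\dots,U_m=A$ and steps $S_0,\dots,S_{m-1}$ such that $U_{j+1}=S_jU_j$ and, for $0\le j<m$,
\begin{enumerate}
\item each of $e_1,\dots,e_r$ is a row of $U_j$ of index at least $1$;
\item each row of $U_j$ is at distance at most $1$ from $tA_i$, for some $i$ and some $t\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[x]$ for the vector obtained by rounding each entry of $x$ towards zero. For $0<j<m$ let $U_j$ have the $\rho+1$ rows
$$
[A_0/b^{m-j}],\qquad e_0,\dots,e_r,\qquad [A_1/2^{m-j}],\dots,[A_r/2^{m-j}] .
$$
Properties (1) and (2) are clear.

Take $S_0=U_1$. Its entry $(0,0)$ lies in $[b,b^2)$ and bounds the other entries of row $0$. Its last $r$ rows vanish, because $A_{00}^\eta/4<2^{m-1}$. So it is a step.

Let $1\le j<m$. For every integer $c\ge2$ we have $\Vert[cx]-c[x]\Vert\le c-1$. Hence row $0$ of $U_{j+1}$ is $b$ times row $0$ of $U_j$, plus a combination of $e_0,\dots,e_r$ with integer coefficients of modulus less than $b$. Likewise $[A_i/2^{m-j-1}]$ is twice $[A_i/2^{m-j}]$, plus such a combination with coefficients in $\{-1,0,1\}$. The remaining rows of $U_{j+1}$, if any, are rows of $U_j$. These relations define a step $S_j$.
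\end{proof}

\subsection{Positive matrices}

For $1\le\ell\le\rho$, let $R_\ell$ be the matrix whose $5^\ell$ rows are the vectors $(1,t)$ with $t\in\{-2,-1,0,1,2\}^\ell$.

\begin{lemma}\label{positive}
Let $S$ be a step with $\ell'+1$ rows and $\ell+1$ columns. There is an integer matrix $J$ such that $JR_\ell=S$, the entries of $R_{\ell'}J$ are positive, and the row sums of $R_{\ell'}J$ are at most $2b^2$.
\end{lemma}

\begin{proof}
We must write each row of $S$ as an integer combination of the rows of $R_\ell$. Put $c=\lfloor S_{00}/(2\cdot5^\ell)\rfloor$ and $c'=S_{00}-5^\ell c$. Then $c\ge5\rho(\rho+1)$ and $c'\ge S_{00}/2$. Since $|S_{0j}|\le2c'$, the vector $(c',S_{01},\dots,S_{0\ell})$ is a sum of $c'$ rows of $R_\ell$. The sum of all the rows of $R_\ell$ is $(5^\ell,0,\dots,0)$. So row $0$ of $S$ is a combination in which every coefficient is at least $c$.

For $i\ge1$ we express row $i$ of $S$ with the rows $(1,t)$ where $t$ is zero or a vector of the canonical basis. The coefficients have modulus at most $2(\rho+1)$.

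This defines $J$. The entries of $R_{\ell'}J$ are at least $c-4\rho(\rho+1)>0$. As column $0$ of $R_\ell$ consists of ones, the row sums of $R_{\ell'}J$ form column $0$ of $R_{\ell'}S$. They are at most $b^2+4\rho$.
\end{proof}

\begin{prop}\label{assemble}
Let $(A^{(k)};k\ge0)$ be dominant matrices. Put $m_k=\lfloor\log_bA^{(k)}_{00}\rfloor$, $n_0=1$ and $n_{k+1}=n_k+m_k$. Let $h^{(0)}\in\ZZ^{r+1}$ satisfy $h^{(0)}_0>2\sum_{i\ge1}|h^{(0)}_i|$, and put $h^{(k+1)}=A^{(k)}h^{(k)}$. There is a linearly recurrent system with the following properties.
\begin{enumerate}
\item $H(n_k)=R_rh^{(k)}$. The group $K^0(X,T)$ is isomorphic to the direct limit of $\ZZ^{r+1}$ under the matrices $A^{(k)}$, a sequence $(x^{(k)})$ corresponding to the element $g$ with $g(n_k)=R_rx^{(k)}$.
\item For such a $g$ and for $t\in\RR$, put $v^{(k)}=x^{(k)}-th^{(k)}$. If $k$ is large and $n_k\le n<n_{k+1}$, then
$$
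\max_{i\ge1}|v_i^{(k)}|\le\Vert g(n)-tH(n)\Vert\le(2\rho+1)(r+1)\bigl(\Vert v^{(k)}\Vert+\Vert v^{(k+1)}\Vert\bigr).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{digits} to each $A^{(k)}$, and list all the steps in order as $S(2),S(3),\dots$ Then $S(n_{k+1})\cdots S(n_k+1)=A^{(k)}$. Let $R(n)$ be the matrix $R_\ell$ such that $S(n+1)$ has $\ell+1$ columns. Lemma \ref{positive} gives $J(n)$ with $J(n)R(n-1)=S(n)$. We define
$$
M(1)=R_rh^{(0)},\qquad M(n)=R(n)J(n)\quad(n\ge2).
$$
These matrices have positive entries, so they come from a minimal Cantor system (Subsection \ref{towers}). For $n\ge2$, every entry of $H(n)$ lies between $\Vert H(n-1)\Vert$ and $2b^2\Vert H(n-1)\Vert$. This gives {\bf (LR)}.

The maps $R(n)$ and $J(n)$ intertwine the sequences $(S(n))$ and $(M(n))$. They induce inverse isomorphisms between the two direct limits, which proves (1).

For $n=n_k+j$ with $0\le j<m_k$ we get $g(n)-tH(n)=R(n)U_jv^{(k)}$, where $U_j$ is the matrix attached to $A^{(k)}$. For any real vector $w$ we have $\Vert w\Vert\le\Vert R_\ell w\Vert\le(2\rho+1)\Vert w\Vert$. By Lemma \ref{digits}, the numbers $v_i^{(k)}$ with $i\ge1$ are entries of $U_jv^{(k)}$, and every entry has modulus at most $\Vert v^{(k+1)}\Vert+(r+1)\Vert v^{(k)}\Vert$. This proves (2).
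\end{proof}

\section{Necessary conditions}\label{necessary}

In this section $(X,T)$ is linearly recurrent with constant $L$, and we prove the ``only if'' part of Theorem \ref{main}.

\subsection{Eigenvalues inside the dimension group}

Since $C(n)\le L$, the group $K^0(X,T)$ is torsion free of rank at most $L$. Its image under $\tau_X$ contains the positive numbers $\mu(B(n))$, which tend to $0$. This is condition \eqref{c1}.

For $g\in K^0(X,T)$ and $n$ large, put
$$
\Delta_n(g)=\Vert g(n)-\tau_X(g)H(n)\Vert .
$$
For $t\in\{1,2\}$, let $\mathcal K_t$ be the set of $g$ such that $\sum_n\Delta_n(g)^t<\infty$. The next lemma restates Theorem \ref{bdm} and gives condition \eqref{c2}. The embedding it describes is close to those of \cite{CDHM,CDP,GHH}.

\begin{lemma}\label{embed}
For $t\in\{1,2\}$, $\mathcal K_t$ is a subgroup that contains $u_X$, and $K^0(X,T)/\mathcal K_t$ is torsion free. The map $\tau_X$ is a bijection from $\mathcal K_1$ onto $E(X,T)$ and from $\mathcal K_2$ onto $F(X,T)$.
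\end{lemma}

\begin{proof}
The first assertion holds because $\Delta_n$ is subadditive, $\Delta_n(u_X)=0$ and $\Delta_n(cg)=|c|\Delta_n(g)$ for $c\in\ZZ$.

We have $\vvert\tau_X(g)H(n)\vvert\le\Delta_n(g)$. By Theorem \ref{bdm}, $\tau_X$ maps $\mathcal K_1$ into $E(X,T)$ and $\mathcal K_2$ into $F(X,T)$. If $g\in\mathcal K_2$ and $\tau_X(g)=0$, the integer vectors $g(n)$ tend to $0$, so $g=0$.

Let $\alpha\in F(X,T)$ and let $g(n)$ be an integer vector nearest to $\alpha H(n)$. Then $g(n)-\alpha H(n)\to0$. The matrices being bounded, the integer vectors $g(n+1)-M(n+1)g(n)$ tend to $0$, and so they eventually vanish. Thus $g\in K^0(X,T)$. Moreover $\tau_X(g)-\alpha=\langle\mu(n),g(n)-\alpha H(n)\rangle$ tends to $0$, so $\tau_X(g)=\alpha$. Hence $\Delta_n(g)=\vvert\alpha H(n)\vvert$, and Theorem \ref{bdm} gives the surjectivity in both cases.
\end{proof}

\subsection{The Brjuno condition}

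If $\tau_X(g)\ne0$, then $g(n)$ is a nonzero integer vector. Therefore, whenever $g(n)$ is defined,
\begin{equation}\label{liouville}
1\le L^n|\tau_X(g)|+\Delta_n(g).
\end{equation}
The following proposition gives condition \eqref{c3}.

\begin{prop}\label{needed}
Let $\alpha_1,\dots,\alpha_{d'}\in E(X,T)$ and $\alpha_{d'+1},\dots,\alpha_d\in F(X,T)$, with $d\ge1$ and $1,\alpha_1,\dots,\alpha_d$ rationally independent. Then the function $\omega$ defined by \eqref{omega} satisfies \eqref{brjuno}.
\end{prop}

\begin{proof}
Let $g_i\in\mathcal K_2$ satisfy $\tau_X(g_i)=\alpha_i$, and let $n_*$ be a level from which all the $g_i(n)$ are defined. For $n\ge n_*$ put
$$
\varepsilon_n=4\sum_{i\le d'}\Delta_n(g_i)+16\Bigl(\sum_{i>d'}\Delta_n(g_i)\Bigr)^2 .
$$
By Lemma \ref{embed} this sequence is summable.

Suppose $\varepsilon_n\le1/Q$, and let $p$ realize the minimum in \eqref{omega}. For a suitable integer $p_0$, the element $g=p_0u_X+\sum p_ig_i$ satisfies $|\tau_X(g)|=\omega(Q)>0$ and $\Delta_n(g)\le1/4+1/4$. By \eqref{liouville}, $\omega(Q)\ge L^{-n}/2$. Taking the first such $n$ we obtain
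$$
\log\frac1{\omega(Q)}\le\log2+\bigl(n_*+\#\{n\ge n_*;\ \varepsilon_n>1/Q\}\bigr)\log L .
$$
Finally, $\sum_j2^{-j}\#\{n\ge n_*;\ \varepsilon_n>2^{-j}\}\le2\sum_n\varepsilon_n<\infty$.
\end{proof}

\section{Sufficient conditions}\label{sufficient}

We now assume conditions \eqref{c1}, \eqref{c2} and \eqref{c3} of Theorem \ref{main}. Let $\tilde E=\tilde F\cap\tau^{-1}(E)$. The group $G/\tilde E$ is torsion free, since $G/\tilde F$ and $\tilde F/\tilde E\simeq F/E$ are.

Let $D$ be the rank of $G$. Put $g_0=u$, and let $g_1,\dots,g_d\in\tilde F$ be the preimages of $\alpha_1,\dots,\alpha_d$. Complete them to a maximal independent family $g_0,\dots,g_{D-1}$, and set $\alpha_i=\tau(g_i)$ for all $i$. Each $g\in G$ is uniquely written $\sum\gamma_ig_i$ with rational {\it coordinates} $\gamma_i$. Then $g\in\tilde E$ if and only if $\gamma_i=0$ for $i>d'$, and $g\in\tilde F$ if and only if $\gamma_i=0$ for $i>d$.

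For $x=(x_0,\dots,x_{D-1})\in\RR^D$ we write
$$
x(g)=\sum_{i\ge0}\gamma_ix_i,\qquad \Delta(x,g)=x(g)-\tau(g)x(u)=\sum_{i\ge1}\gamma_i(x_i-\alpha_ix_0).
$$
The vector $a=(1,\alpha_1,\dots,\alpha_{D-1})$ satisfies $a(g)=\tau(g)$ and $\Delta(a,g)=0$. We will apply Section \ref{dominant} with $r=2D-1$.

\subsection{Lattice vectors close to the line $\RR a$}

There is a nonincreasing summable sequence $(\varepsilon_n;n\ge n_*)$ such that
\begin{equation}\label{eps}
n^{-2}\le\varepsilon_n\le1,\qquad\text{and}\qquad \omega(1/\varepsilon_n)\ge2^{-n}\ \text{ if } d\ge1 .
\end{equation}
Indeed, for $d=0$ take $\varepsilon_n=n^{-2}$. For $d\ge1$ the function $\omega$ is nonincreasing and tends to $0$. For $n$ large, let $j(n)$ be the largest $j$ with $\omega(2^j)\ge2^{-n}$. If $j(n)=j$, then $n<\log_2(1/\omega(2^{j+1}))$. So $\sum_n2^{-j(n)}<\infty$ by \eqref{brjuno}, and we take $\varepsilon_n=\max(2^{-j(n)},n^{-2})$.

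Define weights
$$
\delta_i(n)=\varepsilon_n\ \ (1\le i\le d'),\qquad \delta_i(n)=\sqrt{\varepsilon_n}\ \ (d'<i\le d),\qquad \delta_i(n)=1\ \ (d<i<D),
$$
and put
$$
\Vert x\Vert_n=\max\Bigl(2^{-n}|x_0|,\ \max_{i\ge1}\frac{|x_i-\alpha_ix_0|}{\delta_i(n)}\Bigr),\qquad W_n(g)=\max_{i\ge1}|\gamma_i|\,\delta_i(n).
$$
A maximum over no index is $0$. The sequence $W_n(g)$ is nonincreasing in $n$, and
\begin{equation}\label{upper}
|\Delta(x,g)|\le D\,W_n(g)\Vert x\Vert_n .
\end{equation}

The next lemma uses transference to pass from small divisors to lattice bases, as Bounemoura and Fischler do in KAM theory \cite{BF}. We need two classical facts about a lattice in $\RR^D$ with a norm \cite[Chapters V and VIII]{Ca}.
\begin{itemize}
\item If all nonzero vectors of the dual lattice have dual norm at least $1$, the lattice contains $D$ independent vectors of norm at most $D!$ (Mahler).
\item If the lattice contains $D$ independent vectors of norm at most $t$, it has a basis of vectors of norm at most $Dt$.
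\end{itemize}

\begin{lemma}\label{lists}
There is $K$, depending only on $D$, with the following property. Let $n\ge n_*$, let $I\ge1$ be an integer, and let $\Lambda$ be a lattice with $I\ZZ^D\subseteq\Lambda\subseteq\ZZ^D$. Then there are $y_1,\dots,y_r\in\Lambda$ such that $y_1,\dots,y_D$ is a basis of $\Lambda$, $\Vert y_j\Vert_n\le KI$ for all $j$, and
$$
\max_{j}|\Delta(y_j,g)|\ge W_n(g)\qquad\text{for all } g\in G .
$$
\end{lemma}

\begin{proof}
The dual norm of $p\in\ZZ^D$ is
$$
2^n\Bigl|\sum_{i\ge0}p_i\alpha_i\Bigr|+\sum_{i\ge1}|p_i|\,\delta_i(n).
$$
Suppose it is less than $1$. Then $p_i=0$ for $i>d$. By \eqref{eps} and the definition of $\omega$, also $p_1=\dots=p_d=0$, and so $p_0=0$. Hence $\ZZ^D$ contains $D$ independent vectors of norm at most $D!$. Their multiples by $I$ lie in $\Lambda$. Thus $\Lambda$ has a basis $y_1,\dots,y_D$ with norms at most $K_0I$, where $K_0=D\cdot D!$.

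The same independent vectors show that every point of $\RR^D$ is at distance at most $K_0$ from $\ZZ^D$. For $1\le i<D$, choose $x^i\in\ZZ^D$ at distance at most $K_0$ from the vector whose only nonzero entry is $(DK_0+1)\delta_i(n)$, in position $i$. Put $y_{D+i}=Ix^i$. Its norm is at most $(DK_0+K_0+1)I$. If $i$ realizes the maximum in $W_n(g)$, then \eqref{upper} gives
$$
|\Delta(x^i,g)|\ge(DK_0+1)W_n(g)-DK_0W_n(g)=W_n(g).\qedhere
$$
\end{proof}

\subsection{Choice of the scales}

Put $\theta=\eta/(8D+12)$ and $G_0=\ZZ g_0+\dots+\ZZ g_{D-1}$.

\begin{lemma}\label{scales}
There are real numbers $(s_k;k\ge0)$, with $s_0$ as large as we wish, and finitely generated groups $G_0\subseteq G_1\subseteq\cdots$ with union $G$, having the following properties. We write $I_k=[G_k:G_0]$ and $\nu_k=\lfloor\theta\log_2s_k\rfloor$.
\begin{enumerate}
\item $s_{k+1}\ge s_k^{2/\theta}$ and $I_k\le s_k^\theta$.
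\item For infinitely many $k$, called {\rm special}, there is $N_k\in G_{k+1}$ such that $\tau(N_k)=1/s_k$ and the coordinates of $N_k$ have modulus at most $s_{k+1}^\theta$.
\item If $d\ge1$, then $\sum_kI_{k+1}^2\,\varepsilon_{\nu_k}\log s_{k+1}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ is countable, and we enumerate it.

Suppose $d=0$. We make every $k$ special. Since $\tau(G)$ is dense, we can choose $N_0$ with $s_0=1/\tau(N_0)$ positive and large. Given $G_k$ and $N_k$, let $G_{k+1}$ be generated by them and by the $k$-th element of $G$. Then choose $N_{k+1}$ with $s_{k+1}=1/\tau(N_{k+1})$ so large that the required inequalities hold.

Suppose $d\ge1$, so that $\alpha_1$ is irrational. By Dirichlet's theorem, there are elements $N=p_0g_0+p_1g_1$ of $G_0$ with $|p_1|$ arbitrarily large and $0<\tau(N)\le1/|p_1|$. Their coordinates are at most $(1+|\alpha_1|)/\tau(N)$. Let $\mathcal S$ be the unbounded set of the numbers $1/\tau(N)$, and let $\kappa=2/\theta$.

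Start from a large $s_0$. Let $s_{k+1}$ be an element of $\mathcal S\cap[s_k^\kappa,s_k^{\kappa^2}]$ if there is one, and let $s_{k+1}=s_k^\kappa$ otherwise. If the second case occurred for all large $k$, these intervals would cover a half-line, and $\mathcal S$ would be bounded. So $s_k\in\mathcal S$ infinitely often. For such $k$ the coordinates of the corresponding $N$ are at most $s_k^2\le s_{k+1}^\theta$, which gives (2).

We have $\log s_{k+1}=O(\nu_k)$ and $\nu_{k+1}\ge2\nu_k$. As $(\varepsilon_n)$ is nonincreasing and summable, $\sum_k\nu_k\varepsilon_{\nu_k}<\infty$. Hence $\sum_k\varepsilon_{\nu_k}\log s_{k+1}<\infty$. Finally, take any increasing sequence of finitely generated groups that starts with $G_0$ and has union $G$. Repeating each of its terms sufficiently many times, we obtain groups $G_k$ that satisfy (1) and (3).
\end{proof}

\subsection{The dominant matrices}

Let $\Lambda_k=\{x\in\RR^D;\ x(G_k)\subseteq\ZZ\}$. These lattices decrease, and $I_k\ZZ^D\subseteq\Lambda_k\subseteq\ZZ^D$. Every homomorphism $\Lambda_k\to\ZZ$ has the form $x\mapsto x(g)$ with $g\in G_k$.

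Let $y_{k,1},\dots,y_{k,r}$ be given by Lemma \ref{lists} for $\Lambda_k$, $I_k$ and $n=\nu_k$. Choose $y_{k,0}\in\Lambda_k$ so that
$$
\zeta_k=y_{k,0}-s_ka
$$
has coefficients of modulus at most $1/2$ in the basis $y_{k,1},\dots,y_{k,D}$. Note that $\Delta(y_{k,0},g)=\Delta(\zeta_k,g)$. By \eqref{upper} and Lemma \ref{lists}, for all $g\in G$,
\begin{equation}\label{twosided}
W_{\nu_k}(g)\le\max_{i\ge1}|\Delta(y_{k,i},g)|\le\max_{i\ge0}|\Delta(y_{k,i},g)|\le D^2KI_k\,W_{\nu_k}(g).
\end{equation}
In this subsection the constants in $O(\cdot)$ depend only on $D$ and $a$. Since $\Vert x\Vert=O(2^n\Vert x\Vert_n)$, we have
\begin{equation}\label{sizes}
\Vert\zeta_k\Vert=O(s_k^{2\theta}),\qquad \Vert y_{k,i}\Vert=O(s_k^{2\theta})\quad(i\ge1).
\end{equation}

We now define $A^{(k)}$, beginning with its column $0$, denoted by $(c_0,\dots,c_r)^T$.
\begin{itemize}
\item If $k$ is special, $c_i=y_{k+1,i}(N_k)$ for all $i$.
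\item Otherwise, $c_0=\lfloor s_{k+1}/s_k\rfloor$ and $c_i=0$ for $i\ge1$.
\end{itemize}
Row $i$ is completed by the coefficients of $y_{k+1,i}-c_iy_{k,0}$ in the basis $y_{k,1},\dots,y_{k,D}$, followed by zeros. All the entries are integers, and
\begin{equation}\label{transition}
y_{k+1,i}=\sum_{j=0}^rA^{(k)}_{ij}\,y_{k,j}\qquad(0\le i\le r).
\end{equation}

\begin{lemma}\label{isdominant}
If $s_0$ is large enough, every $A^{(k)}$ is dominant and $s_{k+1}^{1/2}\le A^{(k)}_{00}\le s_{k+1}$.
\end{lemma}

\begin{proof}
Put $s=s_{k+1}$ and $\sigma=s^\theta$, so that $s_k\le\sigma$. By \eqref{sizes}, the vectors $\zeta_k$, $\zeta_{k+1}$, $y_{k,0}$, and $y_{k,i}$, $y_{k+1,i}$ for $i\ge1$, are all $O(\sigma^2)$. The basis $y_{k,1},\dots,y_{k,D}$ consists of integer vectors. By Cramer's rule, the coefficients of a vector $x$ in this basis are $O(\sigma^{2D-2}\Vert x\Vert)$.

If $k$ is special, then $x(N_k)=O(\sigma\Vert x\Vert)$ and $a(N_k)=1/s_k$. So in both cases
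$$
c_0=s/s_k+O(\sigma^3),\qquad c_i=O(\sigma^3)\quad(i\ge1).
$$
For $s_0$ large this gives $s^{1/2}\le c_0\le s$, and in particular $c_0\ge b^2$.

For $i\ge1$ we have $y_{k+1,i}-c_iy_{k,0}=O(\sigma^5)$. The entries of row $i$ are therefore $O(\sigma^{2D+3})=O(s^{\eta/4})$. This is at most $c_0^\eta/4$ for $s_0$ large.

For row $0$ we write
$$
y_{k+1,0}-c_0y_{k,0}=-c_0\zeta_k+(s-c_0s_k)a+\zeta_{k+1}=-c_0\zeta_k+O(\sigma^4).
$$
The coefficients of this vector have modulus at most $c_0/2+O(\sigma^{2D+2})\le c_0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

For $g\in G_k$ put $x^{(k)}(g)=(y_{k,i}(g))_{0\le i\le r}\in\ZZ^{r+1}$, and let $h^{(k)}=x^{(k)}(u)$. By \eqref{transition}, $x^{(k+1)}(g)=A^{(k)}x^{(k)}(g)$. By \eqref{sizes}, $h^{(k)}=(s_k,0,\dots,0)^T+O(s_k^{2\theta})$. So for $s_0$ large Proposition \ref{assemble} applies, and gives a linearly recurrent system $(X,T)$. By Lemma \ref{isdominant}, $m_k$ lies between two positive constant multiples of $\log s_{k+1}$.

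\medskip
{\it The dimension group.} The sequences $(x^{(k)}(g))$ define a homomorphism from $G$ to the direct limit of the $A^{(k)}$, that is, to $K^0(X,T)$. It sends $u$ to $u_X$. It is injective because $y_{k,1},\dots,y_{k,D}$ span $\RR^D$ for every $k$.

Let $k$ be special. Row $i$ of $A^{(k)}$ is then the image of $y_{k+1,i}$ under a homomorphism $\Phi:\Lambda_{k+1}\to\ZZ^{r+1}$ that does not depend on $i$. Given $w\in\ZZ^{r+1}$, there is $g\in G_{k+1}$ with $\langle\Phi(x),w\rangle=x(g)$ for all $x\in\Lambda_{k+1}$. This means that $A^{(k)}w=x^{(k+1)}(g)$. As there are infinitely many special $k$, our homomorphism is onto. We identify $G$ with $K^0(X,T)$.

Fix $g\in G$, and put $v^{(k)}=x^{(k)}(g)-\tau(g)h^{(k)}$. Its entries are the numbers $\Delta(y_{k,i},g)$, and $\Vert v^{(k)}\Vert=O(s_k^\theta)$ by \eqref{twosided}. For $k$ large the entries of $H(n_k)=R_rh^{(k)}$ are at least $s_k/2$, so those of $\mu(n_k)$ add up to at most $2/s_k$. Therefore
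$$
\tau_X(g)-\tau(g)=\langle\mu(n_k),R_rv^{(k)}\rangle=O(s_k^{\theta-1}).
$$
Letting $k$ tend to infinity gives $\tau_X=\tau$.

\medskip
{\it The eigenvalues.} By Proposition \ref{assemble}(2) and \eqref{twosided}, there is a constant $K'$ such that, for $k$ large and $n_k\le n<n_{k+1}$,
$$
W_{\nu_k}(g)\le\Delta_n(g)\le K'I_{k+1}W_{\nu_k}(g).
$$
There are $m_k$ such values of $n$.

If $g\notin\tilde F$, then $W_{\nu_k}(g)$ is bounded below by a positive constant, so $g\notin\mathcal K_2$. If $d=0$ and $g\in\tilde F=\tilde E$, then $W_{\nu_k}(g)=0$, so $g\in\mathcal K_1$. For $d\ge1$ three cases remain.
\begin{itemize}
\item If $g\in\tilde F$, then $W_{\nu_k}(g)^2=O(\varepsilon_{\nu_k})$. By Lemma \ref{scales}(3), $g\in\mathcal K_2$.
\item If $g\in\tilde E$, then $W_{\nu_k}(g)=O(\varepsilon_{\nu_k})$. For the same reason, $g\in\mathcal K_1$.
\item If $g\in\tilde F\setminus\tilde E$, then $W_{\nu_k}(g)\ge c\sqrt{\varepsilon_{\nu_k}}\ge c/\nu_k$ for some $c>0$. Since $m_k/\nu_k$ is bounded below by a positive constant, $g\notin\mathcal K_1$.
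\end{itemize}
Thus $\mathcal K_1=\tilde E$ and $\mathcal K_2=\tilde F$. Lemma \ref{embed} gives $E(X,T)=E$ and $F(X,T)=F$. \qed

\begin{remark}
The matrices $M(n)$, $n\ge2$, belong to a finite set that depends only on the rank $D$. If $D\ge2$, the system is not an odometer. Having a bounded number of towers at each level, it is then conjugate to a subshift \cite{DM}.
\end{remark}

\section{Applications and examples}\label{examples}

\subsection{Eigenvalue groups and orbit equivalence}

\begin{proof}[Proof of Corollary \ref{groups}]
The conditions are necessary by Theorem \ref{main}. Conversely, choose a real number $\beta$ outside the rational span of $F$. Apply Theorem \ref{main} with $G=F+\ZZ\beta$, $u=1$, $\tilde F=F$, and $\tau$ the inclusion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{soe}]
Unique ergodicity and the rank of the dimension group are invariants of strong orbit equivalence, so the conditions are necessary.

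Conversely, let $(G,u,\tau)$ be the triple of a uniquely ergodic minimal Cantor system, with $G$ of finite rank. Then $G$ is torsion free and $\tau(G)$ is dense. Let $\tilde F$ be the group of the elements that have a nonzero multiple in $\ZZ u$. The map $\tau$ is injective on $\tilde F$, and $G/\tilde F$ is torsion free. Take $E=F=\tau(\tilde F)\subseteq\QQ$, so that $d=0$. Theorem \ref{main} gives a linearly recurrent system with the same triple. The two systems are strongly orbit equivalent (Subsection \ref{dimgroups}).
\end{proof}

For instance, every Sturmian system, whatever its angle, is strongly orbit equivalent to a weakly mixing linearly recurrent subshift.

\subsection{Translations of the torus}

\begin{prop}\label{torus}
Let $1,\alpha_1,\dots,\alpha_d$ be rationally independent, and let $\omega_0(Q)$ be the minimum of $\vvert\sum p_i\alpha_i\vvert$ over the $p\in\ZZ^d$ with $0<\Vert p\Vert\le Q$. For $t\in\{1,2\}$ put
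$$
\Sigma_t=\sum_{j\ge0}2^{-tj}\log\frac1{\omega_0(2^j)} .
$$
The translation by $(\alpha_1,\dots,\alpha_d)$ on $\RR^d/\ZZ^d$ is a topological factor of a linearly recurrent system if and only if $\Sigma_1<\infty$. It is a measure theoretical factor of such a system if and only if $\Sigma_2<\infty$.
\end{prop}

\begin{proof}
The translation is a topological factor of $(X,T)$ when all the $\alpha_i$ lie in $E(X,T)$, and only then. The same holds for measure theoretical factors, with $F(X,T)$.

For $d'=d$ we have $\omega=\omega_0$, and \eqref{brjuno} reads $\Sigma_1<\infty$. For $d'=0$ we have $\omega(Q)=\omega_0(\sqrt Q)$, and by monotonicity \eqref{brjuno} is equivalent to $\Sigma_2<\infty$. The necessity now follows from Proposition \ref{needed}. The sufficiency follows from Corollary \ref{groups} with $F=\ZZ+\sum\ZZ\alpha_i$, taking $E=F$ in the first case and $E=\ZZ$ in the second.
\end{proof}

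\begin{proof}[Proof of Corollary \ref{numbers}]
Here $d=1$. For $q_k\le Q<q_{k+1}$, the number $\omega_0(Q)=\vvert q_k\alpha\vvert$ lies between $1/(2q_{k+1})$ and $1/q_{k+1}$. Hence $\Sigma_t\le2\sum_kq_k^{-t}\log(2q_{k+1})$. Conversely, if $2^{j-1}<q_k\le2^j$, then $q_k^{-t}\log q_{k+1}$ is at most $2^t$ times the $j$-th term of $\Sigma_t$. Since $q_{k+2}\ge2q_k$, each $j$ is used at most twice. So $\Sigma_t<\infty$ if and only if $\sum q_k^{-t}\log q_{k+1}<\infty$.
\end{proof}

For example, let $\beta>0$ and let $\alpha$ be a Liouville number with partial quotients $a_{k+1}=\lceil\exp(q_k^\beta)\rceil$. For $\beta<1$, $\exp(2i\pi\alpha)$ is a continuous eigenvalue of a linearly recurrent system. For $1\le\beta<2$ it is a measurable eigenvalue of such a system, but a continuous eigenvalue of none. For $\beta\ge2$ it is an eigenvalue of none.

\subsection{A Kronecker factor that is never the whole system}

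Theorem \ref{main} prescribes the Kronecker factor. We end by showing that the system cannot always be taken isomorphic to it.

\begin{prop}\label{nomodel}
Let $\alpha$ have partial quotients $a_{k+1}=\lceil\exp(q_k^2/k^2)\rceil$ for $k\ge1$. The rotation by $\alpha$ is the Kronecker factor of a linearly recurrent system, but it is measurably isomorphic to no linearly recurrent system.
\end{prop}

We need an estimate of the kind used for substitutions by Bufetov and Solomyak \cite{BS}.

\begin{lemma}\label{decay}
Let $(X,T)$ be linearly recurrent with constant $L$, and assume $C(n)\ge2$ for $n\ge n_*$. Let $f$ be an eigenfunction of modulus $1$ for $\lambda=\exp(2i\pi\beta)$. Then for $n\ge n_*$,
$$
\Bigl|\int_{B(n)}f\,\d\mu\Bigr|\le\mu(B(n))\exp\Bigl(-2L^{-5}\sum_{m\ge n+2}\vvert\beta H(m)\vvert^2\Bigr).
$$
\end{lemma}

\begin{proof}
Let $\Gamma_n$ be the largest modulus of the mean of $f$ on a set $B_l(n)$. The means of $f$ on the stages of one tower differ by powers of $\lambda$. Since $B_l(n)$ is a union of stages of $\P(n+1)$, we have $\Gamma_n\le\Gamma_{n+1}\le1$.

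Fix $l$, and choose a height $h=h_k(n+2)$ with $\vvert\beta h\vvert=\vvert\beta H(n+2)\vvert$. The first tower of $\P(n+4)$ passes at least twice through the $k$-th tower of $\P(n+2)$, so one of these passages is not at its bottom. The top stage of this passage and the stage just below the passage are $h$ apart, and both lie in $B(n+2)\subseteq B_1(n+1)$. Moving both down by the same amount, we find two stages of this tower that are $h$ apart and lie in $B_l(n)$.

Each of them has measure at least $L^{-5}\mu(B_l(n))$. Indeed, the entries of $M(n+5)\cdots M(n+1)$ are at most $L^5$, whence
$$
\mu(B_l(n))\le L^5\mu(B(n+5))\le L^5\mu(B_1(n+4)).
$$
As $|1+\lambda^h|\le2-8\vvert\beta h\vvert^2$, we obtain
$$
\Gamma_n\le\bigl(1-8L^{-5}\vvert\beta H(n+2)\vvert^2\bigr)\Gamma_{n+4}.
$$
It remains to iterate along the residue class modulo $4$ that carries the largest part of the sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nomodel}]
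We have $\sum q_k^{-2}\log q_{k+1}<\infty$. So the first assertion follows from Corollary \ref{groups} with $E=\ZZ$ and $F=\ZZ+\ZZ\alpha$.

Suppose that a linearly recurrent system $(X,T)$ is isomorphic to the rotation. Let $g\in\mathcal K_2$ satisfy $\tau_X(g)=\alpha$. The dimension group has rank at least $2$, so there is $n_*$ such that $C(n)\ge2$ and $g(n)$ is defined for $n\ge n_*$. Then $\mu(B(n))\le2^{n_*-n}$. The powers $f^\xi$, $\xi\in\ZZ$, of a unimodular eigenfunction for $\alpha$ form an orthonormal basis. Parseval's identity for the indicator of $B(n)$ and Lemma \ref{decay} give
\begin{equation}\label{parseval}
2^{n-n_*}\le\frac1{\mu(B(n))}\le\sum_{\xi\in\ZZ}\exp\Bigl(-4L^{-5}\sum_{m\ge n+2}\vvert\xi\alpha H(m)\vvert^2\Bigr).
\end{equation}

Fix $n\ge\max(n_*,2)$ and $\xi\ne0$. Let $k$ be the least integer with $q_k^2/k^2\ge K(n+\xi^2)$, where $K$ is a large constant depending on the system. Since $q_k$ grows at least exponentially, $k=O(\log(n+\xi^2))$.

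Apply \eqref{liouville} to $q_kg-p_ku_X$, where $p_k/q_k$ is the $k$-th convergent. We get $\Delta_m(g)\ge1/(2q_k)$ whenever $m\ge n+2$ and $L^m\le q_{k+1}/2$. There are at least $q_k^2/(k^2\log L)-n-3$ such $m$. As $g\in\mathcal K_2$, only $O(\xi^2)$ of them have $\Delta_m(g)>1/(2|\xi|)$. For $K$ large, there remain at least $q_k^2/(2k^2\log L)$ values of $m$ for which
$$
\vvert\xi\alpha H(m)\vvert=|\xi|\,\Delta_m(g)\ge|\xi|/(2q_k).
$$
The inner sum in \eqref{parseval} is therefore at least $c\,\xi^2/\log^2(n+\xi^2)$, with $c>0$ independent of $n$ and $\xi$. Separating $|\xi|\le n$ from $|\xi|>n$, we see that the right side of \eqref{parseval} is $O(n)$. This is a contradiction for $n$ large.
\end{proof}

We do not know a characterization of the rotations that are measurably isomorphic to a linearly recurrent system.

\end{document}
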